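\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rotating patches of arbitrary topology]{Rotating patches of arbitrary topology for\\ the 3D quasi-geostrophic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

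\begin{abstract}
We prove that for every real number $\Omega$, zero included, every compact connected smooth domain of $\R^3$ is diffeomorphic to a non-axisymmetric smooth patch that rotates with angular velocity $\Omega$ under the 3D quasi-geostrophic flow. Every knot and link type occurs, as does every knotted handlebody or shell. If the potential vorticity is smooth and nonnegative instead of being a patch, its support can have any isotopy type. The solutions are built around a very flat vortex whose stream function has a prescribed Taylor polynomial at its center. This polynomial is controlled by placing mass in the cat's eyes of a neutral wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quasi-geostrophic system is the standard model for the slow dynamics of a rotating and stably stratified fluid \cite{BB,Ped}. With $X=(x,z)\in\R^2\times\R$ and $\nabla_x^\perp=(-\partial_{2},\partial_{1})$, the potential vorticity $q$ solves
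\begin{equation}\label{QG}
\partial_tq+\nabla_x^\perp\psi_q\cdot\nabla_xq=0,\qquad \psi_q(X)=-\frac1{4\pi}\int_{\R^3}\frac{q(Y)}{|X-Y|}\,dY .
\end{equation}
Particles stay in their horizontal plane, and the planes interact through the Newtonian potential. Bounded compactly supported data generate unique global solutions of finite energy. In particular a patch $q=\one_D$ remains a patch, and the H\"older regularity of its boundary persists \cite{CMOV}. We study the solutions that rotate rigidly about a vertical axis with a constant angular velocity $\Omega$. Axisymmetric data are trivial examples.

For the planar Euler equations the theory of rotating patches began with Kirchhoff's ellipses and Burbea's branches \cite{Bur}; see the surveys \cite{Gar,Hm}. Two of its basic questions are which topologies and which angular velocities occur. Patches with one hole were constructed in \cite{DHMV}, and patches with many holes only recently \cite{XZ}. On the other hand, G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} proved that a patch rotating with $\Omega\notin(0,\frac12)$ is radial, whatever its topology. For the surface quasi-geostrophic (SQG) equation there are nonradial stationary solutions, both patches \cite{GS} and smooth ones \cite{CFG}.

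Much less is known for \eqref{QG}. Rotating ellipsoids are explicit \cite{Mea}. Garc\'ia, Hmidi and Mateu obtained rotating patches by bifurcation from solids of revolution bounded by one sphere \cite{GHM1} and then, under a spectral assumption, by two nested spheres \cite{GHM2}. Toroidal vortices have been studied numerically \cite{RD}. To our knowledge, in every nontrivial example constructed rigorously so far, all the boundary components are spheres. Yet in space the topological question is much richer than in the plane, since a vortex can be knotted. For the 3D Euler equations this question goes back to Kelvin \cite{Kel}. Enciso and Peralta-Salas \cite{EP1,EP3} realized all knots by vortex lines and tubes of Beltrami fields, which have infinite energy and whose vorticity is not confined to the tubes.

We answer both questions for \eqref{QG}. A \emph{domain} is a nonempty compact three-dimensional submanifold of $\R^3$ with $\mathscr C^\infty$ boundary, not necessarily connected. A \emph{handlebody} is a regular neighborhood of a connected finite graph. A \emph{shell} is a domain diffeomorphic to $S\times[0,1]$, with $S$ a closed connected surface. Isotopies are ambient isotopies.

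\begin{theo}\label{main}
Let $\Omega\in\R$ and let $M\subset\R^3$ be a domain.
\begin{enumerate}
\item If $M$ is connected, there is a domain $D$ diffeomorphic to $M$ such that $\one_D$ rotates under \eqref{QG} with angular velocity $\Omega$.
\item If every component of $M$ is a handlebody or a shell, there is such a domain $D$ which is isotopic to $M$. In particular this holds for the tubular neighborhood of any knot or link.
\item For every $M$ there is a nonnegative $q\in\mathscr C_c^\infty(\R^3)$, rotating with angular velocity $\Omega$, whose support is a domain isotopic to $M$.
\end{enumerate}
None of these solutions is axisymmetric about a vertical axis.
\end{theo}

Thus the model has stationary vortices of finite energy whose potential vorticity is the characteristic function of a single solid torus, knotted in any prescribed way. Moreover, the planar restriction $\Omega\in(0,\frac12)$ has no counterpart in three dimensions.

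The theorem prescribes the topology and not the shape. Our patches contain a flat disc carrying a tiny structure with thin walls, and they are far from being thin solid tubes. For $\Omega\le0$ some hollowness is unavoidable: Proposition \ref{rigid} shows that the horizontal sections of a nontrivial patch must then have holes. We do not know whether the isotopy statement (2) holds for all domains.

Let us describe the proof. A domain rotates when its boundary is locally given by a relation between the height $z$ and the stream function in the rotating frame. A set of very small volume hardly changes this function. So it is enough to find a rotating vortex whose stream surfaces are knotted somewhere, and to attach thin walls along them. Harmonic polynomials $h$ with suitable level sets are provided by the Cauchy--Kovalevskaya and Runge theorems, as in the work of Enciso and Peralta-Salas \cite{EP1,EP2}. The main difficulty is to generate $h$ by potential vorticity which is itself in equilibrium, and to do so robustly, without symmetry.

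We use a flat patch $\{|z|<\delta\sigma(x)\}$, which is governed as $\delta\to0$ by the stationary SQG equation for $\sigma$. We first design a radial profile, made of concentric fronts, whose stream function is flat to high order at the origin. Its linearized operator has exactly one neutral wave besides the translations. As in \cite{GHM1,GHM2}, this wave comes from the largest eigenvalue of a symmetrized integral operator; neutral waves on concentric SQG fronts and the smoothing of fronts appear in \cite{GS} and \cite{CCG}. All the other resonances are excluded by the irrationality of $\pi$.

A small amplitude of the wave opens cat's eyes along the circles where the radial flow is at rest. Each eye can carry an independent amount of mass, as for the waves of \cite{BGK,LZ}. The key point is that these masses control the whole Taylor polynomial of the stream function at the origin, in the spirit of the linear flexibility result \cite{DSV}. Schauder's theorem then solves the problem up to three multipliers, which are removed by the balance of force and torque. This gives all small $\Omega$. The other values are reached by surrounding the vortex with thin rings at many scales.

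Section \ref{sec-eq} formulates the equations. Sections \ref{sec-lin} and \ref{sec-spec} deal with the radial profile and its linearized operator. The flat patch is constructed in Section \ref{sec-nl} and the knotted structures in Section \ref{sec-mod}. Section \ref{sec-main} completes the proof. The appendices collect some formulas and the classical theorems that we use.

\section{Contour dynamics equations}\label{sec-eq}

\subsection{Rigid time-periodic solutions}
A bounded compactly supported function $q$ rotates with angular velocity $\Omega$ about the vertical line through $x_*$ if and only if
\begin{equation}\label{rot}
\operatorname{div}_x\big(q\,\nabla_x^\perp\Psi\big)=0,\qquad \Psi=\psi_q-\tfrac\Omega2|x-x_*|^2 .
\end{equation}
We write $\psi_D$ for $\psi_{\one_D}$.

\begin{defi}
Let $w$ be a $\mathscr C^1$ function. A function is \emph{subordinate} to $w$ if it is locally a bounded Borel function of $(w,z)$. A closed set is \emph{adapted} to $w$ if near each boundary point it has the form $\{G(w,z)\ge0\}$, with $G\in\mathscr C^\infty$ and $\nabla[G(w,z)]\neq0$.
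\end{defi}

Both notions are unchanged if we multiply $w$ by a nonzero constant or add a smooth function of $z$. Horizontal pieces of boundary are adapted to every $w$.

\begin{lem}\label{basic}
Let $q$ be bounded and compactly supported.
\begin{enumerate}
\item If $q$ is subordinate to $w$, then $\operatorname{div}_x(q\nabla_x^\perp w)=0$ and
\begin{equation}\label{balance}
\int q\,\nabla_xw\,dX=0,\qquad\int q\,x^\perp\cdot\nabla_xw\,dX=0 .
\end{equation}
The identities \eqref{balance} also hold for any $q$ when $w=\psi_q$.
\item Let $\Psi$ be as in \eqref{rot}. If $q=\one_D$ with $D$ adapted to $\Psi$, then $\partial D$ is $\mathscr C^\infty$. If $q$ is locally a smooth function of $(\Psi,z)$, then $q\in\mathscr C^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf(1)} Locally $q\nabla_x^\perp w=\nabla_x^\perp[G(w,z)]$, where $G$ is a primitive in the first variable of the function defining $q$. This field is divergence free. Testing against $x_1,x_2$ and $|x|^2$ gives \eqref{balance}. For $w=\psi_q$, exchange $X$ and $Y$ in the double integrals.

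{\bf(2)} Let $\alpha\in(0,1)$. Since $\Psi\in\mathscr C^{1,\alpha}$, the surface $\partial D$ is $\mathscr C^{1,\alpha}$. If it is $\mathscr C^{k,\alpha}$, then $\Psi|_D$ has a $\mathscr C^{k+1,\alpha}$ extension by Theorem \ref{tools}(3), so $\partial D$ is locally a regular level set of a $\mathscr C^{k+1,\alpha}$ function. We conclude by induction. The second claim follows from interior elliptic regularity.
\end{proof}

We shall often use the standard bounds, valid for $|e|\le2$ supported in a fixed ball,
\begin{equation}\label{pot}
\|\psi_e\|_{\mathscr C^1}\le C\|e\|_{L^1}^{1/3},\qquad\|\psi_e\|_{\mathscr C^{1,1/2}}\le C .
\end{equation}

\subsection{Flat patches}
For $\delta>0$ and a planar density $\sigma$, set
\[
W[q]=-\delta^{-1}\psi_q,\qquad I\sigma(x)=\frac1{2\pi}\int_{\R^2}\frac{\sigma(y)}{|x-y|}\,dy .
\]
If $P=\{|z|<\delta\sigma(x)\}$, then $W[\one_P](\cdot,0)\to I\sigma$ as $\delta\to0$. The limiting stationary problem is therefore to find $\sigma$ which is locally a function of $I\sigma$.

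We write $x=re^{i\theta}$. On the $n$-th Fourier mode, $I$ acts on radial profiles by $f\mapsto\int I_n(r,t)f(t)\,t\,dt$. The kernels $I_n$, the positive rational numbers $\alpha_k$ and $p_k$, and the increasing unbounded sequence $S_n$ are described in Appendix \ref{app-A}.

Fix an integer $N\ge2$. Let $\PP$ be the space of real polynomials in $x$ of degree at most $N$ vanishing at $0$. For $f$ smooth near $0$, let $Jf\in\PP$ be the Taylor polynomial of order $N$ of $f-f(0)$.

\section{Linearized operator}\label{sec-lin}

\subsection{Concentric fronts}
Put $K=3N+2$. Choose an integer $m$ and numbers $s_\pm$ with
\begin{equation}\label{choice-m}
m>2N,\qquad 1+p_0+\dots+p_{K-1}<S_{m-1}<s_-<S_m<s_+ .
\end{equation}
The profile depends on $s\in[s_-,s_+]$ and on small parameters $\ell,d,\eta$, fixed in this order. Take a smooth probability density which is positive on $(-1,1)$ and vanishes elsewhere. For $0\le j\le K+1$, let $r_j=\ell^j$ and let $\nu_j$ be the corresponding probability measure rescaled to the \emph{front} $[r_j-d,r_j+d]$. For $d=0$ it is a Dirac mass. Define the radial functions
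\[
\sigma_0(r)=-\sum_{j=0}^{K+1}c_j\,\nu_j\big((r,\infty)\big),\qquad w_0=I\sigma_0,\qquad\text{with}\quad c_0=-1,\quad c_1=\frac{\ell}{2s}.
\]
Since $I$ commutes with derivatives,
\begin{equation}\label{w0prime}
w_0'(r)=\sum_jc_j\int I_1(r,t)\,t\,d\nu_j(t).
\end{equation}
Near the origin this equals $\sum_{k\ge0}B_kr^{2k+1}$, where $B_k=p_k\sum_jc_j\int t^{-2k-1}d\nu_j(t)$. We determine $c_2,\dots,c_{K+1}$ by the $K$ linear equations contained in the polynomial identity
\begin{equation}\label{heights}
\sum_{k=0}^KB_k\,y^k=B_K\,y^N\prod_{i=1}^{2N+2}(y-i^2\eta^2).
\end{equation}

\begin{lem}\label{lem-beta}
Let $d=\eta=0$. Then \eqref{heights} has a unique solution. For small $\ell$ we have $B_K\ne0$ and $0\ne c_j=O(\ell)$ for $j\geq1$. Moreover, as $\ell\to0$ and uniformly in $s$, the numbers
\[
\beta_j=\sum_{i\ne j}\frac{c_i}{c_j}\,r_i\,I_1(r_j,r_i)
\]
satisfy $\beta_0\to0$, $\beta_1\to-s$, and $\beta_j\to-(p_0+\dots+p_{j-2})$ for $j\ge2$.
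\end{lem}

\begin{proof}
Set $b_j=c_j/r_j$, $y_j=r_j^{-2}$ and $t_{j,k}=b_jy_j^k$. The equations form the Vandermonde system $\sum_jt_{j,k}=0$, $0\le k<K$. If $\Pi_j$ are the Lagrange polynomials of the nodes $y_2,\dots,y_{K+1}$, its solution is
\[
b_j=\Pi_j(y_0)-\tfrac1{2s}\Pi_j(y_1)=(-1)^j\big(1-\tfrac1{2s}\big)\ell^{(j-1)(j-2)}(1+o(1)),\qquad j\ge2 .
\]
Consequently
\begin{equation}\label{ratios}
|t_{1,k}/t_{0,k}|\asymp\ell^{-2k},\qquad|t_{i+1,k}/t_{i,k}|\asymp\ell^{2(i-1-k)}\quad(i\ge1),
\end{equation}
with constants independent of $k$. In $\sum_jt_{j,K}$ the last term dominates, so $B_K\neq0$.

The terms $i>j$ in $\beta_j$ tend to zero, because $c_i/c_j$ is bounded and $r_iI_1(r_j,r_i)=O(\ell^2)$. By \eqref{In}, the sum of the other terms is
\[
\sum_{k\ge0}p_k\sum_{i<j}t_{i,k}/t_{j,k}.
\]
For $j=0$ it is empty, and for $j=1$ it tends to $-2sp_0=-s$. Let $j\ge2$. If $k\ge j-1$, the inner sum is $O(\ell^{2(k-j+2)})$ by \eqref{ratios}. If $k\le j-2$, the equations show that it equals $-1-\sum_{i>j}t_{i,k}/t_{j,k}=-1+O(\ell^2)$.
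\end{proof}

We shall see that waves on the fronts are governed by the symmetric matrices $\mathsf M_n$ with entries
\[
(\mathsf M_n)_{ii}=S_n+\beta_i,\qquad(\mathsf M_n)_{ij}=-\sqrt{r_ir_j}\,I_n(r_i,r_j)\quad(i\ne j),\qquad0\le i,j\le K+1 .
\]

\begin{lem}\label{lem-matrix}
For small $\ell$ the following holds.
\begin{enumerate}
\item For all $s$, the matrix $\mathsf M_n$ is invertible if $0\le n<m$ and $n\ne1$. So is the matrix obtained from $\mathsf M_1$ by deleting the row and the column of index $0$.
\item For $s=s_-$ the matrix $\mathsf M_m$ is positive definite. For $s=s_+$ we have $S_m+\beta_1<0$.
\end{enumerate}
\end{lem}

\begin{proof}
The off-diagonal entries are $O(\sqrt\ell)$. The diagonal entries tend to $S_n$, to $S_n-s$ and to the numbers $S_n-(p_0+\dots+p_{j-2})$. The first limit vanishes only for $n=1$. The second is negative for $n<m$. The others never vanish, since $\pi S_n$ is rational and $p_0+\dots+p_{j-2}$ is a positive rational number. This proves (1), and (2) follows from \eqref{choice-m}.
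\end{proof}

\subsection{Linearization at the radial profile}
We fix such a small $\ell$. For small $d$ and $\eta$, the system \eqref{heights} still has a unique solution, which is continuous in $(s,d,\eta)$. For $d>0$ the function $\sigma_0$ is smooth, nonnegative, constant near the origin and supported in $\{r<5/4\}$, and $\sigma_0=1+O(\ell)$ for $r\le1-d$. By \eqref{w0prime} and \eqref{log},
\begin{equation}\label{selfinduced}
w_0'=c_iL_d+O(1)\quad\text{on the $i$-th front},\qquad L_d=\tfrac1\pi\log\tfrac1d .
\end{equation}
Hence, for small $d$, the function $V=\sigma_0'/w_0'$ is positive inside the fronts, and it is smooth once extended by zero. Near each front $\sigma_0$ is a smooth function of $w_0$, with derivative $V$. The linearization of $w=I\sigma$ is thus
\[
\LL\varphi=\varphi-I(V\varphi),\qquad\varphi\in\mathscr C(B),\quad B=\{|x|\le3\}.
\]

By \eqref{heights} we have $Jw_0=0$. Furthermore, for fixed $d$ and as $\eta\to0$,
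\[
\eta^{-2K-1}w_0'(\eta t)=B_K\,t^{2N+1}\prod_{i=1}^{2N+2}(t^2-i^2)+O(\eta^2)\quad\text{in }\mathscr C^1_{\rm loc}.
\]
So, for small $\eta>0$, the function $w_0(r)$ has nondegenerate local maxima at $N+1$ radii $\varrho_0,\dots,\varrho_N$, and the ratios $\varrho_i/\eta$ converge, uniformly in $s$, to distinct positive integers.

\section{Spectral study}\label{sec-spec}

\subsection{Largest eigenvalues and kernel}

\begin{pro}\label{pro-kernel}
There are $d,\eta_0>0$ such that the following holds for $0\le\eta\le\eta_0$.
\begin{enumerate}
\item For every $s$, the kernel of $\LL$ in the modes $|n|<m$ is spanned by $\partial_1w_0$ and $\partial_2w_0$.
\item For some $s=s(\eta)$, the whole kernel is spanned by $\partial_1w_0$, $\partial_2w_0$ and two smooth functions
\[
g_c=g(r)\cos m\theta,\qquad g_s=g(r)\sin m\theta .
\]
Here $g>0$ for $r>0$, and $g(r)=r^m(1+O(r^2))$ near $0$, uniformly in $\eta$.
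\end{enumerate}
\end{pro}

\begin{proof}
{\bf Step 1:} \emph{Reduction to the matrices.} Fix $n$ and consider a sequence of parameters with $d,\eta\to0$ and $s$ convergent. Assume that $I_n(V\varphi)=\lambda\varphi$ with $\lambda\ge1$ and $\varphi\ne0$. On the fronts put $\xi=\varphi/w_0'$, normalized by $\max|\xi|=1$, and let $\xi_i=\int\xi\,d\nu_i$. Then
\begin{equation}\label{eigen}
\lambda\,w_0'(r)\xi(r)=\sum_jc_j\int I_n(r,t)\xi(t)\,t\,d\nu_j(t).
\end{equation}
On the $i$-th front the right-hand side is $c_iL_d\xi_i+O(1)$. Comparing with \eqref{selfinduced}, first at a maximum point of $|\xi|$ and then everywhere, we find that $(\lambda-1)L_d$ is bounded and that $\xi=\xi_i+O(1/L_d)$ on the $i$-th front. Along a subsequence, $(\lambda-1)L_d\to\gamma\ge0$ and $(\xi_i)_i$ has a nonzero limit.

Now insert \eqref{w0prime} in \eqref{eigen} and integrate against $r\,d\nu_i(r)$:
\[
(\lambda-1)\int w_0'\xi\,r\,d\nu_i+\sum_jc_j\iint\big[I_1(r,t)\xi(r)-I_n(r,t)\xi(t)\big]\,rt\,d\nu_j(t)\,d\nu_i(r)=0 .
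\]
For $j=i$, symmetry allows us to replace the bracket by $(I_1-I_n)(r,t)\xi(r)$. By \eqref{log} this term tends to $c_iS_nr_i\xi_i$. The other kernels are not singular. Passing to the limit and dividing by $\sqrt{r_i}$, we obtain
\begin{equation}\label{limit}
(\mathsf M_n+\gamma)\big(c_i\sqrt{r_i}\,\xi_i\big)_i=0 ,
\end{equation}
with $\gamma=0$ if $\lambda=1$ along the sequence.

{\bf Step 2:} \emph{Low modes.} For $n<m$ and $n\ne1$, Lemma \ref{lem-matrix} and \eqref{limit} exclude the eigenvalue $1$ when $d$ and $\eta$ are small. For $n=1$ and $\lambda=1$, the function $\xi=1$ solves \eqref{eigen}. A second solution could be chosen with $\xi_0=0$, which is excluded in the same way. This proves (1).

{\bf Step 3:} \emph{The neutral mode.} Let $\lambda_n(s)$ be the largest eigenvalue of the self-adjoint Hilbert--Schmidt operator $\mathcal A_n=V^{1/2}I_nV^{1/2}$ on $L^2(\supp V,r\,dr)$. Its kernel is positive almost everywhere. Hence $\lambda_n$ is simple and has a positive eigenfunction. Since $I_{n+1}<I_n$, we get $\lambda_{n+1}<\lambda_n$.

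By \eqref{limit} and Lemma \ref{lem-matrix}, $\lambda_m(s_-)<1$ for small $d,\eta$. For $s=s_+$, let $f=V^{1/2}w_0'$ on the front of index $1$ and $f=0$ elsewhere. By \eqref{w0prime} and \eqref{log},
\[
\|f\|^2-(\mathcal A_mf,f)\longrightarrow c_1^2r_1(S_m+\beta_1)<0\qquad\text{as }d,\eta\to0 .
\]
Thus $\lambda_m(s_+)>1$, and by continuity $\lambda_m(s)=1$ for some $s$. For this value the modes $n>m$ have no kernel. The profile $g=I_m(Vg)$ is positive, and its expansion at $0$ follows, after normalization, from \eqref{In} and $Vg\ge0$. Finally, the elements of the kernel are smooth because $V$ is smooth and $I$ gains one derivative.
\end{proof}

From now on $d$ is fixed and $s=s(\eta)$.

\subsection{Fredholm structure}
The operator $\LL$ is a compact perturbation of the identity. It is symmetric for $\langle f_1,f_2\rangle=\int Vf_1f_2\,dx$, and this form is positive definite on its kernel. Therefore its range is the orthogonal of its kernel. Since
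\[
\langle x_i,\partial_jw_0\rangle=\int x_i\,\partial_j\sigma_0=-\delta_{ij}\int\sigma_0,
\]
the functions $x_1,x_2,g_c,g_s$ span a complement of the range. So every $f\in\mathscr C(B)$ has a unique decomposition
\begin{equation}\label{decomp}
f=\LL(\mathsf Rf)-\mathsf U(f)\cdot x-\mathsf t(f)\,g_s+\mathsf k(f)\,g_c,\qquad\mathsf Rf\perp\ker\LL,
\end{equation}
with bounded linear maps $\mathsf R,\mathsf U,\mathsf t,\mathsf k$, and $\mathsf k(f)=\langle f,g_c\rangle/\langle g_c,g_c\rangle$. The Taylor polynomial of the response of the fronts to $f$ is
\[
\mathsf Tf=J\big[I(V\mathsf Rf)+\mathsf U(f)\cdot x\big]\in\PP .
\]

\begin{lem}\label{lem-T}
The map $\mathsf T$ commutes with rotations, and $|\mathsf Tf|\le C\sup_{\supp V}|f|$ with $C$ independent of $\eta$.
\end{lem}

\begin{proof}
The splitting \eqref{decomp} is invariant under rotations. If $f=0$ on $\supp V$, then $\mathsf Rf=f$ and $\mathsf U(f)=0$, so $\mathsf Tf=0$. Since $\PP$ contains only the modes $|n|\le N$, it remains to bound $\mathsf T$ on these modes. There the map
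\[
(\varphi,U)\mapsto\big(\LL\varphi-U\cdot x,\ \langle\varphi,\partial_1w_0\rangle,\ \langle\varphi,\partial_2w_0\rangle\big)
\]
is an isomorphism for all $(s,\eta)\in[s_-,s_+]\times[0,\eta_0]$, by Proposition \ref{pro-kernel}(1). It depends continuously on $(s,\eta)$, so its inverse is uniformly bounded.
\end{proof}

\subsection{Transversality}
Let $\rho$ be a finite measure supported away from the origin and from $\supp V$. Its effect on the neutral mode and on the Taylor polynomial is
\[
\MM(\rho)=\big(\mathsf k(I\rho),\ JI\rho+\mathsf TI\rho\big)\in\R\times\PP .
\]
Fix a smooth nondecreasing function $b$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and equals $1$ on $[1,\infty)$. Set
\[
\mathsf b(\theta)=\one_{|\theta|<\pi/m}\int_\R b\big(\cos m\theta-t^2-\tfrac12\big)\,dt .
\]
For $0\le i\le N$ and $j\in\mathbb Z/m\mathbb Z$, let $\rho_{ij}$ be the measure $\mathsf b(\theta-2\pi j/m)\,d\theta$ on the circle $r=\varrho_i$. It describes a mass placed in one cat's eye.

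\begin{pro}\label{pro-control}
For small $\eta>0$ the vectors $\MM(\rho_{ij})$ span $\R\times\PP$.
\end{pro}

\begin{proof}
Consider the Dirac mass at a point $y=\varrho e^{i\theta'}$ near the origin. Since $g_c=I(Vg_c)$, the first component of its image under $\MM$ is $g_c(y)/\langle g_c,g_c\rangle$. By \eqref{expansion} and Lemma \ref{lem-T}, the coefficient of $r^{|n|+2k}e^{in\theta}$ in the second component is
\[
\tfrac1{2\pi}\alpha_k\alpha_{k+|n|}\big(\varrho^{-|n|-2k-1}+O(1)\big)e^{-in\theta'},\qquad1\le|n|+2k\le N,
\]
where the error is independent of $\theta'$ and is bounded uniformly in $\eta$. A linear form on $\R\times\PP$ therefore takes at this vector the value
\[
\Lambda\,g(\varrho)\cos m\theta'+\sum_{|n|\le N}\gamma_n(\varrho)e^{-in\theta'},\qquad\gamma_n(\varrho)=\sum_k\Lambda_{n,k}\big(\varrho^{-|n|-2k-1}+O(1)\big),
\]
and the form is zero if $\Lambda$ and all the $\Lambda_{n,k}$ vanish.

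Assume that it annihilates every $\MM(\rho_{ij})$. The function $\mathsf b$ is even, nonnegative and supported in $|\theta|\le\pi/(3m)$. So $\widehat{\mathsf b}(n)=\int\mathsf b(\theta)\cos n\theta\,d\theta$ is positive for $|n|\le m$. As $m>2N$, the discrete Fourier transform in $j$ gives, for every $i$,
\[
\gamma_n(\varrho_i)=0\quad(n\ne0),\qquad\Lambda\,\widehat{\mathsf b}(m)\,g(\varrho_i)+\widehat{\mathsf b}(0)\,\gamma_0(\varrho_i)=0 .
\]
For each $n$ this is a system of $N+1$ equations in at most $N/2+1$ unknowns. Multiply the column of $\Lambda_{n,k}$ by $\eta^{|n|+2k+1}$ and the column of $\Lambda$ by $\eta^{-m}$. As $\eta\to0$ the columns converge, up to nonzero factors, to $(t_i^{-|n|-2k-1})_i$ and $(t_i^m)_i$, where the numbers $t_i=\lim\varrho_i/\eta$ are distinct and positive. These vectors are independent by Descartes' rule of signs. Hence the form vanishes when $\eta$ is small.
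\end{proof}

We fix such an $\eta$, and a set $\mathcal I$ of pairs $\iota=(i,j)$ for which the $\MM(\rho_\iota)$ form a basis. We also divide $\sigma_0$ and $w_0$ by $\sigma_0(0)$, which does not change $V$. Thus $\sigma_0=1$ near the origin and $0\le\sigma_0\le\frac32$.

\section{Nonlinear action}\label{sec-nl}

We now construct a flat patch whose stream function is close, near the origin and after rescaling, to a given harmonic polynomial. There are two new small parameters: the amplitude $a$ of the neutral wave, and then the thickness $\delta$. Constants $C$ depend on neither, and constants $C_a$ do not depend on $\delta$.

\subsection{The thickness function}
On an annulus slightly larger than the $j$-th front, write $\sigma_0=F_j(w_0)$, with $F_j$ smooth and extended by constants to $\R$. Let $F(x,t)=F_j(t)$ on this annulus, and $F(x,t)=\sigma_0(x)$ outside all the annuli. For $\iota=(i,j)\in\mathcal I$, let $\chi_\iota$ be the characteristic function of the sector
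\[
|r-\varrho_i|<r_*,\qquad|\theta-2\pi j/m|<\pi/m .
\]
The number $r_*$ is so small that the sectors avoid the annuli and the disc $\{r\le r_*\}$, and that $w_0(r)-w_0(\varrho_i)\le-(r-\varrho_i)^2/C$ on them. For $\mu\in\R^{\mathcal I}$ with $|\mu|\le\sqrt a$, define
\[
\Sigma_\mu(x,t)=F(x,t)+\sum_{\iota\in\mathcal I}\mu_\iota G_\iota(x,t),\qquad G_\iota(x,t)=\sqrt a\,\chi_\iota(x)\,b\Big(\frac{t-w_0(\varrho_i)}{a\,g(\varrho_i)}-\frac12\Big).
\]
For small $a$ we have $0\le\Sigma_\mu\le2$ and $|\partial_t\Sigma_\mu|\le C_a$. Also $\Sigma_\mu=1$ for $r\le r_*$ and $\Sigma_\mu=0$ for $r\ge5/4$. In the region
\begin{equation}\label{region}
|t-w_0(x)-ag_c(x)|\le2a^{3/2},
\end{equation}
the argument of $b$ is negative near the boundary of each sector, and $F(x,t)=\sigma_0(x)$ near the boundary of each annulus. Hence \emph{in this region $\Sigma_\mu$ is locally a smooth function of $t$ alone}.

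For $\varphi\in\mathscr C(B)$ with $\|\varphi\|_\infty\le\sqrt a$, put $w^\flat=w_0+a(g_c+\varphi)$ and $\sigma=\Sigma_\mu(\cdot,w^\flat)$. By Taylor's formula,
\begin{equation}\label{sigma}
\sigma=\sigma_0+a\Big[V(g_c+\varphi)+Q+\sum_\iota\mu_\iota\rho_\iota^\varphi\Big],\qquad\rho_\iota^\varphi=a^{-1}G_\iota(\cdot,w^\flat),
\end{equation}
where $Q=Q[\varphi]$ is supported in the annuli and $|Q|\le Ca$. The density $\rho_\iota^\varphi$ is bounded by $a^{-1/2}$ and supported in $|r-\varrho_i|\le C\sqrt a$. Thus
\begin{equation}\label{rhobound}
\|\rho_\iota^\varphi\|_{L^1}\le C,\qquad\|I\rho_\iota^\varphi\|_\infty\le C\log(1/a).
\end{equation}
The substitution $r=\varrho_i+\sqrt a\,t$ shows that, as $a\to0$, the measure $\rho_\iota^\varphi\,dx$ converges weakly to a positive multiple of $\rho_\iota$, uniformly in $\varphi$. By Proposition \ref{pro-control}, for small $a$,
\begin{equation}\label{invert}
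\mu\mapsto\sum_\iota\mu_\iota\MM(\rho_\iota^\varphi)\quad\text{is invertible, with inverse bounded by }C .
\end{equation}

\begin{lem}\label{lem-torque}
There is $c>0$ such that the following holds for small $a$. If $\tilde\sigma\ge0$ is supported in $B$, has center of mass $\bar x$, and $\|\tilde\sigma-\sigma\|_{L^1}\le a^{3/2}$, then
\[
\int\tilde\sigma\,(x-\bar x)^\perp\cdot\nabla g_s\,dx\ge ca .
\]
In particular $\tilde\sigma$ is not radial about any point.
\end{lem}

\begin{proof}
By \eqref{sigma} and \eqref{rhobound}, $\tilde\sigma=\sigma_0+aVg_c+O(a^{3/2})$ in $L^1$. Hence $\bar x=O(a^{3/2})$, and the integral equals $am\langle g_c,g_c\rangle+O(a^{3/2})$. For a function which is radial about some point, this point is $\bar x$ and the integral vanishes.
\end{proof}

\subsection{The flat patch}
Let $\BB=B\times[-1,1]$. Let $\XX$ be the closed convex set of all $\Xi=(\varphi,\mu,U,\tau,v)$ such that $\varphi,\mu$ are as above, $(U,\tau)\in\R^2\times\R$ with $|U|+|\tau|\le1$, and $v\in\mathscr C(\BB)$ is $3$-Lipschitz in $z$ with $v(\cdot,0)=0$. To $\Xi$ we associate
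\[
w(x,z)=w^\flat(x)+v(x,z),\qquad P=\big\{X\in\BB:\ |z|<\delta\,\Sigma_\mu(x,w(X))\big\}.
\]
For small $\delta$ and $|z|\le3\delta$, the pair $(x,w)$ satisfies \eqref{region}. So $\one_P$ is locally a function of $(w,z)$. By the contraction principle $P=\{-z_-(x)<z<z_+(x)\}$, where
\begin{equation}\label{faces}
z_\pm=\delta\,\Sigma_\mu\big(x,w(x,\pm z_\pm)\big),\qquad|z_\pm/\delta-\sigma|\le C_a\delta\le a^2,
\end{equation}
and $z_\pm$ depend continuously on $\Xi$.

\begin{lem}\label{lem-flat}
Let $W=W[\one_P]$, and let $\zeta$ be the even function with $\zeta(0)=0$ and $\zeta''=\delta^{-1}\one_{|z|<\delta}$. Then $|\partial_zW|\le2$, and $W+\zeta(z)$ is harmonic and bounded by $C$ in $\{|X|<r_*\}$. Moreover, as $\delta\to0$ and uniformly on $\XX$,
\[
\|W(\cdot,0)-I\sigma\|_\infty+|JW(\cdot,0)-JI\sigma|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The first bound follows from $P\subset\{|z|<2\delta\}$ and $\int_{\R^2}|t|(|y|^2+t^2)^{-3/2}dy=2\pi$. The harmonicity holds because $P$ coincides with $\{|z|<\delta\}$ for $r<r_*$, and $0\le W\le2I\one_B$. From \eqref{faces} and
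\[
\int_{\R^2}\Big(\frac1{|y|}-\frac1{\sqrt{|y|^2+t^2}}\Big)dy=2\pi|t|
\]
we get $|W(\cdot,0)-I\sigma|\le C_a\delta$. Both functions are bounded in $\mathscr C^{N+1}$ near the origin, so the difference of their Taylor polynomials tends to zero by interpolation.
\end{proof}

Let $h$ be a harmonic polynomial on $\R^3$, even in $z$ and of degree at most $N$. Let $\QQ=\{|x|\le R,\ 0\le z\le2\}$ be a fixed cylinder. Choose a smooth function $\tilde\zeta$ with $\|\tilde\zeta-\zeta\|_{\mathscr C^1}\le\delta^{N+1}$, and define on $\QQ$ the magnified stream function
\[
\mathcal H[w](X)=h(0)+\delta^{-N-1/2}\big(w(\delta X)-w(0)+\tilde\zeta(\delta z)\big).
\]
On the outer region $\RR=\BB\cap\{r\ge3/2\}$ we compare $w$ with
\[
w_*(X)=\frac1{2\pi}\int\frac{\sigma_0(y)}{|X-(y,0)|}\,dy ,
\]
which is smooth and satisfies $\partial_rw_*<0$ there.

\begin{pro}\label{pro-flat}
Let $\eps_1>0$. One can choose $a$, then $\delta$, then $\eps_0>0$, each arbitrarily small, and a continuous map with relatively compact range
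\[
\mathcal T:\XX\times\{f\in\mathscr C^1(\BB):\|f\|_{\mathscr C^1}\le\eps_0\}\longrightarrow\XX,
\]
such that $\mathcal T(\Xi,f)=\Xi$ implies
\begin{gather}
w=W[\one_P]+f+U\cdot x+\tau g_s\quad\text{on }\BB,\label{fixed}\\
\|\mathcal H[w]-h\|_{\mathscr C^1(\QQ)}\le\eps_1,\qquad\|w-w_*\|_{\mathscr C^1(\RR)}\le\eps_1.\label{close}
\end{gather}
\end{pro}

\begin{proof}
{\bf Step 1:} \emph{Definition of $\mathcal T$.} Let $h_\delta(X)=\delta^{N+1/2}(h(X/\delta)-h(0))$. Its coefficients are $O(\sqrt\delta)$. Given $(\Xi,f)$, put
\[
e_1=a^{-1}\big((W+f)(\cdot,0)-I\sigma\big),\qquad e_2=a^{-1}\big(JW(\cdot,0)-JI\sigma-h_\delta(\cdot,0)\big).
\]
By Lemma \ref{lem-flat}, both have norm at most $a$ when $\delta$ and $\eps_0$ are small. Let $f_0=IQ+e_1$. By \eqref{invert} there is a unique $\mu'$ with
\begin{equation}\label{muprime}
\sum_\iota\mu_\iota'\MM(\rho_\iota^\varphi)=-\big(\mathsf k(f_0),\ \mathsf Tf_0+JIQ+e_2\big),
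\end{equation}
and $|\mu'|\le Ca$. By \eqref{rhobound}, the function $f_1=f_0+\sum_\iota\mu'_\iota I\rho_\iota^\varphi$ is $O(a\log\frac1a)$. We define $\mathcal T(\Xi,f)=(\varphi',\mu',U',\tau',v')$ by
\[
\varphi'=\mathsf Rf_1,\qquad U'=a\mathsf U(f_1),\qquad\tau'=a\mathsf t(f_1),\qquad v'=W+f-(W+f)(\cdot,0).
\]
This point lies in $\XX$ for small $a$, and it depends continuously on $(\Xi,f)$. For fixed $a$ and $\delta$, the functions $f_1$ and $v'$ are bounded in $\mathscr C^{0,1/2}$. So the range is relatively compact.

{\bf Step 2:} \emph{Equations at a fixed point.} By \eqref{muprime} we have $\mathsf k(f_1)=0$, so \eqref{decomp} gives $af_1=a\LL\varphi-U\cdot x-\tau g_s$. By \eqref{sigma},
\[
(W+f)(\cdot,0)=w_0+ag_c+aI(V\varphi)+af_1=w^\flat-U\cdot x-\tau g_s .
\]
Together with $v=v'$, this is \eqref{fixed}. Since $Jw_0=Jg_c=0$, the second component of \eqref{muprime} gives
\begin{equation}\label{jet}
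JW(\cdot,0)+U\cdot x-h_\delta(\cdot,0)=a\Big(\mathsf Tf_1+JIQ+\sum_\iota\mu_\iota JI\rho_\iota^\varphi+e_2\Big)=0 .
\end{equation}
The set $\RR$ is at distance at least $1/4$ from $P$. By \eqref{sigma} and \eqref{faces}, $W-w_*=O(a)$ in $\mathscr C^1(\RR)$. As $U$ and $\tau$ are $O(a)$, the second bound in \eqref{close} follows.

{\bf Step 3:} \emph{The odd part in $z$.} Let $A=\sup_\BB|w(x,z)-w(x,-z)|$. By \eqref{faces}, $|z_+-z_-|\le C_a\delta(A+3|z_+-z_-|)$, hence $|z_+-z_-|\le C_a\delta A$. The symmetric part of $P$ has an even potential. For $|t|\le2\delta$,
\[
\Big|\frac1{|(y,z-t)|}-\frac1{|(y,z+t)|}\Big|\le\min\Big(\frac1{|y|},\frac{4\delta}{|y|^2}\Big).
\]
Integrating over the rest of $P$ gives, for small $\delta$,
\[
|W(x,z)-W(x,-z)|\le C_a\delta\log(1/\delta)\,A\le A/2 .
\]
Then \eqref{fixed} yields $A\le A/2+2\eps_0$. So the odd part of $W$ is at most $\eps_0$.

{\bf Step 4:} \emph{Magnification.} The function $Y=W+\zeta+U\cdot x$ is harmonic and bounded by $C$ in $\{|X|<r_*\}$. A harmonic polynomial which is even in $z$ is determined by its restriction to $z=0$. Hence, by \eqref{jet}, the Taylor polynomial of order $N$ of the even part of $Y$ is $Y(0)+h_\delta$. The odd part of $Y$ is $O(\eps_0)$ in $\mathscr C^1$ near the origin, and $g_s$ vanishes there to order $m>N$. Therefore
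\[
\|\mathcal H[w]-h\|_{\mathscr C^1(\QQ)}\le C\sqrt\delta+C\eps_0\,\delta^{-N-1/2},
\]
which is less than $\eps_1$ if $\delta$ and then $\eps_0$ are small.
\end{proof}

\section{Local models}\label{sec-mod}

We next choose $h$ and the structure to be grafted at the center of the flat patch. In the magnified variables, the upper face of the patch is the plane $z=1$.

\begin{pro}\label{pro-model}
In each of the three cases of Theorem \ref{main} there are a cylinder $\QQ$, a harmonic polynomial $h$ even in $z$, and $\eps_1>0$ with the following property. For $\|H-h\|_{\mathscr C^1(\QQ)}\le\eps_1$ and small $\eps>0$, there is a set $E=E_\eps[H]\subset\QQ$, adapted to $H$ inside $\QQ$ and equal to $\{z\le1\}$ near $\partial\QQ$, such that:
\begin{enumerate}
\item[(a)] If $\mathbf B$ is a closed $\mathscr C^1$ ball with $\mathbf B\cap\QQ=\QQ\cap\{z\le1\}$, then $(\mathbf B\setminus\QQ)\cup E$ is diffeomorphic to $M$ in case {\rm(1)}, and isotopic to $M$ in cases {\rm(2)} and {\rm(3)}.
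\item[(b)] In cases {\rm(1)} and {\rm(2)}, the map $H\mapsto\one_E$ is continuous into $L^1(\QQ)$, and $\|\one_E-\one_{z\le1}\|_{L^1(\QQ)}\le C\eps$.
\item[(c)] In case {\rm(3)} there is a function $\chi[H]:\QQ\to[0,1]$ which is locally a smooth function of $(H,z)$ and is positive exactly in the interior of $E$ relative to $\QQ$. It depends continuously on $H$ in $L^1$. Near $\partial\QQ$ it equals $\chi_0=b((1-z)/\eps_2)$, for a fixed $\eps_2>0$.
\end{enumerate}
\end{pro}

\begin{proof}
We treat cases (3) and (2) first.

{\bf Step 1:} \emph{Position of $M$.} After an isotopy, each component of $M$ which is a handlebody contains disjoint horizontal \emph{meridian discs}, transverse to $\partial M$, that cut it into a ball. To see this, shrink it to a thin neighborhood of a wedge of circles, each containing a vertical segment. This property survives a small perturbation that makes $\partial M$ real analytic and $z|_{\partial M}$ a Morse function with distinct critical values. After an affine change of $z$, the domain $M$ lies in the interior of a cylinder $\QQ$, and $M\cap\{z\le1\}$ is a small cap around its lowest point.

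For each component $S$ of $\partial M$, choose a height $z_S$ slightly below $\max_Sz$. Then $S\cap\{z>z_S\}$ is a small cap. We call the horizontal disc with the same boundary the \emph{lid} of $S$. All the caps are taken so small that they are away from the meridian discs and from the other components of $\partial M$. The boundaries of the lids, of the meridian discs and of $M\cap\{z=1\}$ are called the \emph{special circles}.

{\bf Step 2:} \emph{The polynomial.} By the Cauchy--Kovalevskaya theorem there is a harmonic function $h_0$ near $\partial M$ which vanishes on $\partial M$ and has outer normal derivative $1$. Remove from each $S$ an open cap smaller than $S\cap\{z>z_S\}$, and let $\mathscr K$ be a thin closed normal neighborhood of the remaining surface. This surface has no closed component. So the union of $\mathscr K$ and its mirror image in the plane $z=0$ has connected complement. Extend $h_0$ evenly, apply Theorem \ref{tools}(1) on a slightly larger set of the same kind, and take the even part. We obtain an even harmonic polynomial $h$ as close to $h_0$ in $\mathscr C^1(\mathscr K)$ as we wish.

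Consequently, for a suitable $h$ and small $\eps_1$, the following holds for all the functions $H$ under consideration. For small $|t|$, the level set $\{H=t\}\cap\mathscr K$ is a normal graph which is $\mathscr C^1$-close to $\partial M\cap\mathscr K$. In a fixed neighborhood of each special circle, $H$, $z$ and an angular variable form a coordinate system. The sets below have corners only in these neighborhoods, where they are defined by polygons in the $(H,z)$-plane. We always round the corners in that plane, independently of $H$. The resulting sets are adapted to $H$ and depend continuously on $H$ in measure.

{\bf Step 3:} \emph{Solid model.} Replace each $S$ by the corresponding part of $\{H=0,\ z\le z_S\}\cap\mathscr K$, closed by its lid. These surfaces bound a region $M[H]$ isotopic to $M$. In case (3), let $E$ be $M[H]\cup\{z\le1\}$ with rounded corners. The set $(\mathbf B\setminus\QQ)\cup E$ is obtained by gluing the ball $\mathbf B$ to $M[H]\cap\{z\ge1\}$ along a disc. This does not change the isotopy class, so (a) holds.

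Near its boundary, $E$ has a defining function equal to $-H$ along the curved parts and to $\pm(z-\text{const})$ along the horizontal parts. At the rounded corners we interpolate in the $(H,z)$-plane. Composing with $b(\cdot/\eps_2)$, for $\eps_2$ small, and extending by $0$ and $1$ gives $\chi[H]$.

{\bf Step 4:} \emph{Hollow model.} In case (2) we keep only the following parts of the solid model:
\begin{itemize}
\item the set $\{z\le1\}$;
\item along the outer boundary $S$ of each component of $M$, the wall $\{-\eps\le H\le0,\ z\le z_S\}\cap\mathscr K$;
\item for a shell, a horizontal plate of thickness $\eps$ under the lid of $S$, spanning the wall;
\item for a handlebody, such a plate under each meridian disc, and none under the lid.
\end{itemize}
After rounding the corners we obtain a set $E$ satisfying (b). From a handlebody we have removed its interior cut along the meridian discs. This is a ball which meets the boundary of the solid model in one disc, contained in the lid. From a shell we have removed the product region between its inner boundary and a surface parallel to $S$. Neither operation changes the isotopy class, so (a) holds. These arguments apply equally to a ball $\mathbf B$ in $S^3=\R^3\cup\{\infty\}$, with isotopies of $S^3$.

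{\bf Step 5:} \emph{Case {\rm(1)}.} By Fox's theorem, Theorem \ref{tools}(2), $M$ is diffeomorphic to the closure of $S^3\setminus M'$, where $M'\subset\R^3$ is a disjoint union of handlebodies. Perform Steps 1, 2 and 4 for $M'$ upside down, that is, with $2-z$ as the height. The surfaces still lie in $0<z<2$, so $h$ can still be taken even in $z$. We get a hollow model $E'$ hanging from $\{z\ge1\}$. Let $E$ be the closure of $\QQ\setminus E'$. It is adapted to $H$ and satisfies (b). By Step 4, applied to the ball $\overline{S^3\setminus\mathbf B}$, the closure of the complement of $(\mathbf B\setminus\QQ)\cup E$ is isotopic to $M'$ in $S^3$. This gives (a).
\end{proof}

\section{Main result and examples}\label{sec-main}

Given $M$, take $\QQ,h,\eps_1$ from Proposition \ref{pro-model}, and let $N=\max(2,\deg h)$. We decrease $\eps_1$ so that every $u$ with $\|u-w_*\|_{\mathscr C^1(\RR)}\le\eps_1$ satisfies $\partial_ru<0$ and, for small $|z|$,
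\[
u>w_0(\tfrac74)\quad\text{at }r=\tfrac32,\qquad u<w_0(2)\quad\text{at }r=3 .
\]
We then fix $a,\delta,\eps_0$ by Proposition \ref{pro-flat}. From now on constants may depend on all these choices.

\subsection{Small angular velocities}

\begin{pro}\label{pro-small}
Theorem \ref{main} holds for $|\Omega|\le\delta\eps_0/20$.
\end{pro}

\begin{proof}
Put $\omega=\Omega/\delta$. The unknowns are $\Xi\in\XX$, a function $H$ in the closed $\eps_1$-ball about $h$ in $\mathscr C^1(\QQ)$, and a function $u$ in the closed $\eps_1$-ball about $w_*$ in $\mathscr C^1(\RR)$.

{\bf Step 1:} \emph{The potential vorticity.} The set $P$ has a sharp edge, so we first give it a thin brim. Let $\Upsilon$ be smooth, equal to $1$ on $[w_0(\frac74),\infty)$, with $\Upsilon'>0$ elsewhere and $\Upsilon(w_0(2))=0$. Set
\[
\Gamma=\big((\delta-\eps)\Sigma_\mu(x,w)+\eps\big)^2-z^2\quad\text{for }r\le\tfrac32,\qquad\Gamma=\eps^2\Upsilon(u)-z^2\quad\text{for }\tfrac32<r\le3,
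\]
and $P_\eps=\{\Gamma\ge0\}$. Over $r\le\frac32$ this set lies between two graphs, as in \eqref{faces}. Further out it is a slab with a rounded rim. If $w$ is $\mathscr C^1$, then $\partial_z\Gamma\ne0$ on $\{\Gamma=0\}$, except possibly at points of $\RR$ where $\Upsilon'(u)>0$, and there $\partial_r\Gamma\ne0$. So $P_\eps$ is then a $\mathscr C^1$ ball. It coincides with $\{|z|\le\delta\}$ near the origin. Let
\begin{equation}\label{defD}
D=(P_\eps\setminus\delta\QQ)\cup\delta E_\eps[H].
\end{equation}
In cases (1) and (2) put $q=\one_D$. In case (3) put
\[
q=b(\Gamma/\eps^3)+\eps\,(\chi[H]-\chi_0)(X/\delta),
\]
where the last term is extended by zero. For small $\eps$ we have $b(\Gamma/\eps^3)\ge\chi_0(X/\delta)$ on $\delta\QQ$. Hence $q\ge0$ and $\supp q=D$. In all cases $0\le q\le2$, the function $q$ depends continuously on $(\Xi,H,u)$ in $L^1$, and $\|q-\one_P\|_{L^1}\le C\eps$.

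{\bf Step 2:} \emph{Fixed point.} Define
\[
f=W[q-\one_P]+\tfrac\omega2|x|^2,\qquad\tilde w=W[\one_P]+f+U\cdot x+\tau g_s .
\]
By \eqref{pot}, $\|f\|_{\mathscr C^1(\BB)}\le\eps_0$ for small $\eps$, and $\tilde w$ is bounded in $\mathscr C^{1,1/2}$. Send $(\Xi,H,u)$ to the triple formed by $\mathcal T(\Xi,f)$ and the radial retractions of $\mathcal H[\tilde w]$ and $\tilde w|_\RR$ onto the two balls. This map is continuous with relatively compact range, so it has a fixed point by Schauder's theorem.

At this point $\tilde w=w$ by \eqref{fixed}, and the retractions are inactive by \eqref{close}. Thus $H=\mathcal H[w]$ and $u=w|_\RR$. It follows that $D$ is adapted, and $q$ is subordinate, to
\[
w=W[q]+\tfrac\omega2|x|^2+U\cdot x+\tau g_s .
\]

{\bf Step 3:} \emph{The multipliers.} Let $\bar x$ be the horizontal center of mass of $q$. We have $\int q\,(x-\bar x)^\perp\cdot(\omega x+U)=0$. So \eqref{balance}, applied to $w$ and to $\psi_q$, gives
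\[
\tau\int q\,(x-\bar x)^\perp\cdot\nabla g_s\,dX=0 .
\]
By \eqref{faces}, Lemma \ref{lem-torque} applies to $\tilde\sigma=\frac1{2\delta}\int q\,dz$ when $\eps$ is small. Hence $\tau=0$, and $q$ is not axisymmetric. The first identity in \eqref{balance} now gives $U=-\omega\bar x$. Up to a constant, we therefore have $-\delta w=\psi_q-\frac\Omega2|x-\bar x|^2$.

By Lemma \ref{basic}, $q$ solves \eqref{rot} and has the required smoothness. In case (3) the function $w$ is then smooth, and so is $\partial D$. The topology of $D$ is given by Proposition \ref{pro-model}(a).
\end{proof}

\subsection{Arbitrary angular velocities}
Multiplying $q$ by a positive constant multiplies $\Omega$ by the same constant. So part (3) of Theorem \ref{main} is proved. For patches we surround the vortex with rings that induce almost all of the required rotation. Given $\rho\in(0,\frac18)$ and $n\ge1$, set
\[
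\ZZ_k=\rho^k\big\{\tfrac12\le r\le2,\ |z|\le3\big\},\qquad\ZZ=\bigcup_{k=0}^{n-1}\ZZ_k,\qquad\|u\|_*=\max_{k}\ \rho^{k/2}\sup_{\ZZ_k}|u| .
\]

\begin{lem}\label{lem-rings}
Let $\Omega\ne0$ and $\eps_3>0$. There are $n$, $\rho$ and solid tori of revolution $A_k\subset\operatorname{int}\ZZ_k\cap\{z>0\}$, with union $A$, such that $\Psi_A=\psi_A-\frac\Omega2|x|^2$ has the following properties.
\begin{enumerate}
\item We have $\partial_r\Psi_A\ne0$ on $\ZZ$. Near the origin, $\Psi_A=\Psi_A(0,z)-\frac{\Omega'}2|x|^2+O(|X|^3)$ with $0<|\Omega'|<\eps_3$.
\item Let $\Delta_k$ be the image of $A_k$ under $(\Psi_A,z)$. For small $u\in\mathscr C(\ZZ)$, let
\[
A[u]=\bigcup_k\big\{X\in\ZZ_k:(\Psi_A+u,z)\in\Delta_k\big\}.
\]
Then $|A[u]\triangle A|\le C\|u\|_*$ and $\|\psi_{A[u]}-\psi_A\|_*\le\frac12\|u\|_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_\kappa=\{(r-1)^2+(z-z_0)^2\le\kappa^2\}$, with $z_0=2$ if $\Omega>0$ and $z_0=\frac12$ if $\Omega<0$. By \eqref{pot}, $|\nabla\psi_{T_\kappa}|\le C\kappa^{2/3}$. The angular velocity induced at the origin is
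\[
\nu(\kappa)=-\tfrac12\partial_z^2\psi_{T_\kappa}(0)=\frac{|T_\kappa|}{8\pi}\Big(\frac{2z_0^2-1}{(1+z_0^2)^{5/2}}+O(\kappa)\Big),
\]
which has the sign of $\Omega$. With a small absolute constant $c_*$, define
\[
\Omega_0=\Omega,\qquad\kappa_k=c_*\min(1,\Omega_k^2),\qquad\Omega_{k+1}=\Omega_k-\nu(\kappa_k).
\]
The sequence $\Omega_k$ keeps its sign and is monotone, so its limit must be $0$. Note also that $\kappa_k^{2/3}\le c_*^{2/3}|\Omega_k|$. Choose $n\geq1$ with $|\Omega_n|<\eps_3$, and put $A_k=\rho^kT_{\kappa_k}$. As $\rho\to0$ we have $\Omega'\to\Omega_n$ and, uniformly on $\ZZ_0$,
\[
\rho^{-k}(\nabla_x\Psi_A)(\rho^kX)\longrightarrow-\Omega_kx+\nabla_x\psi_{T_{\kappa_k}}(X).
\]
Thus $|\partial_r\Psi_A|\ge\rho^k|\Omega_k|/4$ on $\ZZ_k$ for small $\rho$, and (1) holds.

Let $u_k=\sup_{\ZZ_k}|u|$. A horizontal ray from the axis meets $(A[u]\triangle A)\cap\ZZ_k$ in a set of length at most $Cu_k/(\rho^k|\Omega_k|)$. This set is empty unless $z$ lies in an interval of length $2\kappa_k\rho^k$. This gives the volume bound. Integrating first in $r$ and then in $(\theta,z)$, we see that the potential of $(A[u]\triangle A)\cap\ZZ_k$ is everywhere at most
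\[
C\kappa_k\log(1/\kappa_k)\,|\Omega_k|^{-1}u_k\le u_k/4 .
\]
On $\ZZ_j$ with $j<k$, it is at most $C\rho^{k-j}u_k$. Summing over $k$ gives $\|\psi_{A[u]}-\psi_A\|_*\le(\frac14+C\sqrt\rho)\|u\|_*$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Consider case (1) or (2) with $\Omega\ne0$. Apply Lemma \ref{lem-rings} with $\eps_3=\delta\eps_0/20$, and put $\omega=\Omega'/\delta\ne0$. We choose a large scale $\Lambda$, and then $\eps$ small depending on $\Lambda$. The unknowns are $\Xi$ and $H$ as before, and a function $u\in\mathscr C^1(\ZZ)$ with
\begin{equation}\label{uset}
\|u\|_*\le\Lambda^{-2},\qquad\|u\|_{\mathscr C^1}\le\Lambda^{-1/2}.
\end{equation}
The axis will pass through $x_*=-U/\omega$, which stays bounded. We use the outer variable $\hat X=(x-x_*,z)/\Lambda$.

{\bf Step 1:} \emph{The patch.} For $r\le\frac32$ define $D$ by \eqref{defD}. Outside, continue it by the slab $\{|z|\le\eps\}$, with the following changes in the zones $\hat X\in\ZZ_k$. There $\Psi_A+u$, $\hat z$ and the angle are coordinates. In the plane of the first two, add to the strip $|\hat z|\le\eps/\Lambda$ the smooth disc $\Delta_k$ and a band of width $\eps$ along a fixed arc joining $\Delta_k$ to the upper side of the strip. In $\ZZ_0$, end the strip at a fixed level beyond this arc. Finally round the corners.

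Each ring with its wall collapses onto the slab. So $D$ is again a ball with $\delta E_\eps[H]$ grafted on it. Up to a set of measure $O_\Lambda(\eps)$, it is the union of $P$ and $\{\hat X\in A[u]\}$, and $\one_D$ depends continuously on the unknowns in $L^1$.

{\bf Step 2:} \emph{Fixed point.} Let $\Psi=\psi_D-\frac\Omega2|x-x_*|^2$, and define $u'$ on $\ZZ$ by $\Lambda^{-2}\Psi(X)=(\Psi_A+u')(\hat X)$. In the outer variable $P$ has volume $O(\Lambda^{-3})$ and is away from $\ZZ$. Hence, for small $\eps$,
\[
u'=\psi_{A[u]}-\psi_A+O(\Lambda^{-3})\quad\text{in }\mathscr C^1(\ZZ).
\]
By Lemma \ref{lem-rings}(2) and \eqref{pot}, $u'$ satisfies \eqref{uset} and is bounded in $\mathscr C^{1,1/2}$. On $\BB$, define $f$ by
\[
-\delta^{-1}\Psi=W[\one_P]+f+U\cdot x+\tfrac\omega2|x_*|^2-\delta^{-1}\Lambda^2\big(\Psi_A(0,z/\Lambda)+(\psi_{A[u]}-\psi_A)(0)\big).
\]
Near the origin $\nabla(\psi_{A[u]}-\psi_A)=O(\Lambda^{-2})$. Together with Lemma \ref{lem-rings}(1), this gives
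\begin{equation}\label{fouter}
f=\tfrac\omega2|x|^2+O(\Lambda^{-1})\quad\text{in }\mathscr C^1(\BB),
\end{equation}
so $\|f\|_{\mathscr C^1}\le\eps_0$. We update $\Xi$ and $H$ as in Proposition \ref{pro-small}, and replace $u$ by $u'$. Schauder's theorem gives a fixed point.

There $w$ differs on $\BB$ from $-\Psi/\delta+\tau g_s$ by a smooth function of $z$. Let $\tilde g(x)$ be the product of $g_s$ with a cutoff equal to $1$ for $r\le2$ and supported in $r<3$. Since $\partial D$ is horizontal for $\frac32\le r\le3$, the whole of $D$ is adapted to $-\Psi/\delta+\tau\tilde g$.

{\bf Step 3:} \emph{The multiplier.} By \eqref{balance},
\begin{equation}\label{tau2}
\tau\int_D(x-x_*)^\perp\cdot\nabla\tilde g\,dX=0 .
\end{equation}
Let $\bar x$ be the horizontal center of mass of $P$, and let $\mathbf F=\int_P\nabla g_s$. The function $\one_P$ is itself subordinate to $w$. So \eqref{balance}, \eqref{fixed} and \eqref{fouter} give
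\[
\omega|P|(\bar x-x_*)+\tau\mathbf F=O(\Lambda^{-1}).
\]
Hence $(\bar x-x_*)^\perp\cdot\mathbf F=O(\Lambda^{-1})$. The integral in \eqref{tau2} is therefore $\int_P(x-\bar x)^\perp\cdot\nabla g_s+O(\Lambda^{-1})$, which is positive for large $\Lambda$ by Lemma \ref{lem-torque}. Thus $\tau=0$, and $D$ is adapted to $\Psi$. By Lemma \ref{basic} it is a smooth rotating patch, and Proposition \ref{pro-model}(a) gives its topology.

Finally, $D\cap\{z<-\eps\}$ consists only of the underside of the flat patch. Its thickness divided by $\delta$ is not radial, by Lemma \ref{lem-torque}. So $D$ is not axisymmetric.
\end{proof}

\subsection{Examples and a rigidity result}
For each $\Omega$, part (2) of Theorem \ref{main} gives a trefoil patch, three patches forming the Borromean rings, and any finite family of nested or linked shells of arbitrary genus. The spherical shell is the topology of \cite{GHM2}. By part (1), every knot group is the fundamental group of a rotating patch.

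The strands of these patches are hollow. The next result shows that this cannot be entirely avoided when $\Omega\le0$. Its proof is an infinitesimal form of the Steiner symmetrization used in \cite{GPSY}.

\begin{pro}\label{rigid}
Let $D$ be a domain rotating with $\Omega\le0$. Assume that the components of almost every horizontal section are simply connected. Then almost every nonempty section is a disc centered on one fixed vertical line.
\end{pro}

\begin{proof}
Take $x_*=0$. Almost every line parallel to the $x_1$-axis meets $D$ in finitely many chords. Let $c(X)$ be the first coordinate of the midpoint of the chord through $X$. The endpoints of a chord lie on the same horizontal boundary curve, along which $\Psi$ is constant. Hence $\int_Dc\,\partial_1\Psi=0$, that is,
\[
\frac1{8\pi}\iint_{D\times D}\big(c(X)-c(Y)\big)\frac{x_1-y_1}{|X-Y|^3}\,dX\,dY=\Omega\int_Dc^2\le0 .
\]
Consider two chords on lines at distance $\varrho>0$, whose midpoints differ by $e$. They contribute a positive multiple of
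\[
e\int_0^\infty\frac{t}{(t^2+\varrho^2)^{3/2}}\big(\phi(t-e)-\phi(t+e)\big)\,dt,
\]
where $\phi$ is the convolution of the characteristic functions of the centered chords. Since $\phi$ is even, compactly supported and nonincreasing in $|t|$, this is positive unless $e=0$. So $c$ is constant almost everywhere. Thus almost every line carries at most one chord, and $D$ is symmetric about the plane orthogonal to the $x_1$-axis through its center of mass. The same holds in every horizontal direction, which proves the claim.
\end{proof}

\appendix

\section{The kernels $I_n$}\label{app-A}

Let $\alpha_k=4^{-k}\binom{2k}k$. These are the Taylor coefficients of $(1-t)^{-1/2}$, and they decrease strictly. Put $p_k=\alpha_k\alpha_{k+1}$, so that $p_0=\frac12$. Multiplying two binomial series gives, for $r<t$,
\begin{equation}\label{expansion}
\frac1{|re^{i\theta}-te^{i\theta'}|}=\sum_{n\in\mathbb Z}\sum_{k\ge0}\alpha_k\alpha_{k+|n|}\frac{r^{|n|+2k}}{t^{|n|+2k+1}}\,e^{in(\theta-\theta')}.
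\end{equation}
Hence, for $n\ge0$ and $r<t$,
\begin{equation}\label{In}
I_n(r,t):=\frac1{2\pi}\int_0^{2\pi}\frac{\cos n\theta\,d\theta}{\sqrt{r^2+t^2-2rt\cos\theta}}=\sum_{k\ge0}\alpha_k\alpha_{k+n}\frac{r^{n+2k}}{t^{n+2k+1}} .
\end{equation}
So $I_n$ is symmetric, positive and strictly decreasing in $n$. By dominated convergence, $I_1-I_n$ is continuous on $(0,\infty)^2$. The integral formula gives, locally uniformly near the diagonal,
\begin{equation}\label{log}
t\,I_n(r,t)=\frac1\pi\log\frac1{|r-t|}+O(1),\qquad(I_1-I_n)(r,r)=\frac{S_n}r ,
\end{equation}
where $S_n=\frac1{2\pi}\int_0^{2\pi}\frac{\cos\theta-\cos n\theta}{2\sin(\theta/2)}\,d\theta$. Since $S_{n+1}-S_n=\frac1{2\pi}\int_0^{2\pi}\sin\big((n+\frac12)\theta\big)d\theta$, we obtain
\[
S_0=-\frac2\pi,\qquad S_1=0,\qquad S_n=\frac2\pi\sum_{k=1}^{n-1}\frac1{2k+1}\quad(n\ge2).
\]

\section{Approximation, topology and potential theory}

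\begin{theo}\label{tools}
The following classical results hold.
\begin{enumerate}
\item {\rm(Runge--Walsh \cite{Wal})} If $\mathscr K\subset\R^3$ is compact with connected complement, every function harmonic near $\mathscr K$ is a uniform limit on $\mathscr K$ of harmonic polynomials.
\item {\rm(Fox \cite{Fox})} Every connected domain of $\R^3$ is diffeomorphic to the closure of the complement in $S^3$ of a finite disjoint union of handlebodies.
\item {\rm(Miranda \cite{Mir})} If $D$ is compact with $\mathscr C^{k,\alpha}$ boundary, where $k\ge1$ and $0<\alpha<1$, then $\psi_D|_D\in\mathscr C^{k+1,\alpha}(D)$.
\end{enumerate}
\end{theo}

The last statement is the regularity theorem for single layer potentials, applied to $\nabla\psi_D$, whose density is the unit normal.

\end{document}
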